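\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\z}{\mathbf z}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\tm}{\mathsf t}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hol}{\alpha\textnormal{-H\"ol}}

\begin{document}

\title[H\"ormander's theorem for Markovian rough paths]{A sharp H\"ormander theorem and Gaussian bounds for Markovian rough paths}
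\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove H\"ormander's theorem for differential equations driven by the Markovian rough path of a uniformly subelliptic Dirichlet form with measurable coefficients. If the vector fields, which may include a drift, satisfy the parabolic H\"ormander condition at the starting point, then the solution has a bounded H\"older continuous density. The H\"older exponent is that of the heat kernel of the driver, up to an arbitrarily small loss, and this is optimal. For bracket-generating vector fields without drift we also prove two-sided Gaussian bounds. This answers two questions of Chevyrev--Ogrodnik.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the free nilpotent group of step $N$ over $\R^d$, with generating left-invariant vector fields $U_1,\dots,U_d$. Let $\X$ be the diffusion on $G$ with Dirichlet form
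\begin{equation}\label{eq:form}
\mathcal E(f,g)=\int_G\sum_{i,j=1}^d a^{ij}\,(U_if)(U_jg)\,d\lambda\;,
\end{equation}
where the symmetric matrix $a$ is bounded, uniformly elliptic, and merely measurable. Although $\X$ need not be a semi-martingale, it defines a geometric rough path~\cite{LS99,Lejay06,FV08}. One can therefore solve the rough differential equation (RDE)
\begin{equation}\label{eq:RDE}
d\Y_t=V_0(\Y_t)\,dt+\sum_{i=1}^dV_i(\Y_t)\,d\X^i_t\;,\qquad \Y_0=y_0\in\R^n\;,
\end{equation}
and ask whether $\Y_t$ has a density. For Brownian motion, and for many other Gaussian drivers, the parabolic H\"ormander condition at $y_0$ is sufficient~\cite{Hormander67,CF10,CHLT15}.

For Markovian rough paths, Chevyrev and Ogrodnik~\cite[Thm.~3.4, Cor.~3.8]{ChO18} proved that a density exists on the orbit of $y_0$ if $V_0=0$ and the brackets of length greater than $N$ span a space of constant dimension along the orbit. This can fail even for elliptic equations (Remark~\ref{rem:example}). They asked whether H\"ormander's condition alone suffices~\cite[Rem.~3.11]{ChO18}. In their introduction they also raised the question of $L^p$ bounds and regularity of De Giorgi--Nash--Moser type. Yang~\cite{Yang20} subsequently obtained a smooth density with a Gaussian upper bound under the parabolic H\"ormander condition at every point. That proof uses Malliavin calculus, and assumes that $a$ is a smooth function on $\R^d$ and that the derivative of $\sqrt a$ is non-degenerate. There is also a regularity theory for hypoelliptic equations with measurable coefficients (see~\cite{DH22} and its references). It does not apply directly, since $\Y$ is not Markov and the generator of $(\X,\Y)$ need not satisfy H\"ormander's condition, even on its orbit.

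Our first result (Theorem~\ref{thm:main}) answers both questions. For every measurable $a$, and under the parabolic H\"ormander condition \emph{at the single point $y_0$}, the variable $\Y_t$ has a density $p_t$ with
\[
p_t(y)\le Ct^{-\nu}e^{-|y-y_0|^2/Ct}\;,\qquad \|p_t\|_{C^\beta}\le C_\beta t^{-\nu}\quad\text{for all }\beta<\beta_*\;.
\]
Here $\beta_*>0$ is the best H\"older exponent of the heat kernel of $\X$, uniformly over coefficients with a given ellipticity constant. Thus the degeneracy of the vector fields costs no regularity. As $\X$ itself solves an RDE, the estimate fails for $\beta>\beta_*$ (Remark~\ref{rem:sharp}). We do not treat the endpoint $\beta=\beta_*$.

The proof starts from the observation that $a$ sees only the first $N$ levels of the signature of $\X$. The law of the signature of $(t,\X_t)$, truncated at any level $M$, is therefore smooth in all the remaining directions. We deduce that it has a H\"older density with an exponent \emph{independent of $M$} (Proposition~\ref{prop:kernel}). We then replace the flow of~\eqref{eq:RDE} by an Euler step of order $M$ on many very short intervals, and condition on the path outside them. The remaining randomness gives the approximation a H\"older density. Its norm grows at a polynomial rate independent of $M$, whereas the error decays at a rate proportional to $M$, and interpolation concludes the proof. The idea of balancing an approximation error against smoothing is due to Fournier--Printems~\cite{FP10}, Debussche--Romito~\cite{DR14} and Bally--Caramellino~\cite{BC17}. Lifting to a free nilpotent group goes back to Rothschild--Stein~\cite{RS76}, and was used probabilistically by Kusuoka--Stroock~\cite{KS87}.

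Our second result concerns equations on a manifold, with H\"ormander's condition at every point. The density is then locally H\"older continuous (Theorem~\ref{thm:manifold}), which contains the density theorem of~\cite{ChO18}. If $V_0=0$, it has matching upper and lower Gaussian bounds in the control distance of the vector fields (Theorem~\ref{thm:Gaussian}). These are the bounds known for Brownian motion~\cite{JS86,KS87}. As in Aronson's theorem~\cite{Aronson67}, the constants depend on $a$ only through its ellipticity.

\subsection{Notation}\label{subsec:notation}

Fix $d,N\ge1$ and $\Lambda>1$. If $d=1$, then $G=\R$ and we take $N=1$. We write $\g$ for the Lie algebra of $G=G^N(\R^d)$, $1$ for the identity, $\lambda$ for Haar measure, $\|\cdot\|$ for the Carnot--Carath\'eodory norm, $\Delta_s$ for the dilations, and $Q$ for the homogeneous dimension. Free nilpotent Lie algebras carry the Euclidean norm $|\cdot|$ of the tensor algebra. The norms $\|\cdot\|_{C^\beta}$ and $\|\cdot\|_{C^k}$ include the supremum norm, and $C_b^\infty$ means bounded with all derivatives bounded.

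Let $\Xi(\Lambda)$ be the set of measurable symmetric matrix fields $a$ on $G$ with $\Lambda^{-1}I\le a\le\Lambda I$. For $a\in\Xi(\Lambda)$, let $\PP^x$ be the law of the diffusion $\X$ associated with~\eqref{eq:form} and started at $x$. We denote both its heat kernel and its semi-group by $\Gamma_t$. Let $\z$ be the canonical rough path above $(t,\X_t)$, with time as the coordinate of index $0$. We set
\[
\alpha=2/5\;,\qquad \omega(s,t)=\|\z\|_{(1/\alpha)\textnormal{-var};[s,t]}\;,
\]
all rough path norms being homogeneous. \emph{Constants $C,c>0$ may change from line to line, and never depend on $a\in\Xi(\Lambda)$ or on $x$.}

We use the following facts from~\cite{FV08} and~\cite[Ch.~16]{FV10} (see~\cite[Sec.~9.4]{FV10} for the passage from $\X$ to $\z$).
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\X$ is strong Markov and $\Gamma_t$ is symmetric. The function $\Gamma_1(x,\cdot)$ is H\"older continuous for the Carnot--Carath\'eodory metric, uniformly in $a$ and $x$, and
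\[
ct^{-Q/2}e^{-C\|x^{-1}z\|^2/t}\le\Gamma_t(x,z)\le Ct^{-Q/2}e^{-\|x^{-1}z\|^2/Ct}\;.
\]
\item\label{F2} Left translates of $\X$ and the rescalings $\Delta_{1/s}\X_{s^2\cdot}$ are again diffusions with coefficients in $\Xi(\Lambda)$. For $M\ge N$, the level-$M$ lift of $\X$ is the diffusion on $G^M(\R^d)$ whose coefficient is $a$ composed with the projection to $G$. For $N=1$ this defines the lift.
\item\label{F3} $\PP^x[\|\z\|_{\Hol;[0,s]}>Rs^{1/2-\alpha}]\le Ce^{-R^2/C}$ for $s\le1$ and $R>0$.
\item\label{F4} If $a_k\to a$ almost everywhere within $\Xi(\Lambda)$, then the associated rough paths converge in law in $\alpha$-H\"older topology.
\end{enumerate}
We call $a$ \emph{smooth} if all its left-invariant derivatives exist and are bounded. By mollification, every $a\in\Xi(\Lambda)$ is an almost everywhere limit of smooth elements of $\Xi(\Lambda)$.

Let $\mathcal A$ be the set of non-empty words in $\{0,\dots,d\}$ whose first letter is not $0$. Define $V_{[i]}=V_i$ and $V_{[Ii]}=[V_i,V_{[I]}]$. For $r\ge1$ and $\kappa\in(0,1]$, we say that $\mathrm H(r,\kappa)$ holds at $y$ if
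\[
\max_{I\in\mathcal A,\ |I|\le r}|\langle\theta,V_{[I]}(y)\rangle|\ge\kappa|\theta|\qquad\text{for all }\theta\in\R^n\;.
\]
The \emph{parabolic H\"ormander condition} at $y$ states that this is so for some $r$ and $\kappa$.

\section{Density theorem}

\subsection{The H\"older exponent of the heat kernel}

\begin{definition}\label{def:beta}
Let $\beta_*=\beta_*(\Lambda,d,N)$ be the supremum of those $\beta\in(0,1]$ for which there is $C$ such that
\[
|\Gamma_1(x,e^\xi)-\Gamma_1(x,1)|\le C|\xi|^\beta
\]
for all $a\in\Xi(\Lambda)$, $x\in G$, and $\xi\in\g$ with $|\xi|\le1$.
\end{definition}

By~\ref{F1}, $\beta_*>0$. For $N=1$ it is the optimal exponent in Nash's continuity estimate.

\begin{lemma}\label{lem:beta}
Let $0<\beta<\beta_*$, $s\in(0,1]$ and $|\xi|\le s^{N/2}$. If $|f(z)|\le\sqrt s+\|z\|$ on $G$, then
\begin{equation}\label{eq:Nash}
|\Gamma_sf(e^\xi)-\Gamma_sf(1)|\le Cs^{(1-N\beta)/2}|\xi|^\beta\;.
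\end{equation}
Moreover $\beta_*\le1/N$.
\end{lemma}

\begin{proof}
As $|\Delta_{1/\sqrt s}\xi|\le s^{-N/2}|\xi|$, scaling reduces~\eqref{eq:Nash} to $s=1$. Take a weighted geometric mean of the Gaussian upper bound and the bound of Definition~\ref{def:beta} with an exponent in $(\beta,\beta_*)$. By symmetry this gives $|\Gamma_1(e^\xi,z)-\Gamma_1(1,z)|\le C|\xi|^\beta e^{-\|z\|^2/C}$, and~\eqref{eq:Nash} follows.

For the last claim, suppose $N\ge2$ and let $\xi$ be a unit vector in the top layer of $\g$. Choose $\phi\in C_c^\infty(G)$ with all $U_i\phi$ small and $\phi(1)=0\ne\phi(e^\xi)$. For $\delta\le1$, put $u(x)=x^1+\delta\phi(\Delta_{1/\delta}x)$, where $x^1$ is the first horizontal coordinate. Then $v=(U_iu)_{i\le d}$ is uniformly close to $e_1$. With $w=e_1-v$, the matrix
\[
a=I+|v|^{-2}(wv^\top+vw^\top)-|v|^{-4}\langle w,v\rangle vv^\top
\]
is smooth, belongs to $\Xi(\Lambda)$, and satisfies $av=e_1$. Hence $\sum U_i(a^{ij}U_ju)=0$. Since $v$ is bounded, $u(\X_t)$ is a martingale, so $u=\Gamma_1u$. Now~\eqref{eq:Nash} gives $\delta|\phi(e^\xi)|=|u(e^{\delta^N\xi})-u(1)|\le C\delta^{N\beta}$. Letting $\delta\to0$ shows that $N\beta\le1$.
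\end{proof}

\subsection{Density of the space-time signature}

Fix $M\ge N\vee2$ and let $H=G^M(\R^{1+d})$. We denote its Lie algebra by $\h$, its generators by $U_0,\dots,U_d$, and its Carnot--Carath\'eodory norm by $\|\cdot\|$. Let $S_{s,t}\in H$ be the level-$M$ signature of $\z$ over $[s,t]$. On $H$, we let $\Delta_s$ be the automorphism with $U_0\mapsto s^2U_0$ and $U_i\mapsto sU_i$ for $i\ge1$, which is compatible with the scaling in~\ref{F2}.

Let $\pi:H\to G$ be the homomorphism which sends $U_0$ to $0$ and preserves the other generators, and let $\tm:H\to\R$ be the time coordinate. Put
\[
H_t=\tm^{-1}(t)=\exp(tU_0+\h_0)\;,\qquad K=H_0\cap\ker\pi\;,
\]
where $\h_0$ is the Lie algebra of $H_0$. The subgroup $K$ is normal, and we denote its Lie algebra by $\kk$. We identify $\g$, as a vector space, with the span in $\h$ of the brackets of $U_1,\dots,U_d$ of length at most $N$. Then $\h_0=\g\oplus\kk$ orthogonally, and $\iota(e^\xi)=e^\xi$ defines a section $\iota:G\to H_0$ of $\pi$ with $\|\iota(x)\|\le C\|x\|$. Each $H_t$ carries the Lebesgue measure of $\h_0$, and translations preserve these measures.

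\begin{proposition}\label{prop:kernel}
Let $0<\beta<\beta_*$ and let $a\in\Xi(\Lambda)$ be smooth. Under $\PP^x$, the variable $\log S_{0,1}-U_0$ has a density $q$ on $\h_0$ with
\[
q(\zeta)\le C\;,\qquad|q(\zeta)-q(\zeta')|\le C(1+|\zeta|)^M|\zeta-\zeta'|^\beta\;,
\]
where $C$ depends only on $\beta,\Lambda,d,N,M$.
\end{proposition}

For smooth $a$, the process $gS_{0,s}$ under $\PP^{\pi(g)}$ is a diffusion on $H$. We denote its semi-group by $P_s$. By It\^o's formula its generator is
\[
\mathcal L=U_0+\sum_{i,j=1}^dU_i\,(a^{ij}\circ\pi)\,U_j\;.
\]
Left translations preserve this class of operators, and left translations by elements of $K$ commute with $\mathcal L$. The latter fact is the source of the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:fibre}
Let $O'\Subset O\Subset H$ be open, and let $D$ be a product of left-invariant vector fields from $\kk$. There is $C$ such that, for all smooth $a\in\Xi(\Lambda)$ and all smooth $u$ with $\mathcal Lu=0$ in $O$,
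\[
\|Du\|_{L^2(O')}\le C\|u\|_{L^2(O)}\;.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Define $\hat P_s$ like $P_s$, with $(-t,\X_t)$ in place of $(t,\X_t)$. The two semi-groups are conjugate under the automorphism $U_0\mapsto-U_0$, and
\begin{equation}\label{eq:dual}
\int_{H_t}f_1\,P_sf_2=\int_{H_{t+s}}f_2\,\hat P_sf_1\;.
\end{equation}
To see this, write points of $H_t$ as $ke^{tU_0}\iota(x)$ with $k\in K$, and substitute
\[
k'e^{(t+s)U_0}\iota(\X_s)=ke^{tU_0}\iota(\X_0)S_{0,s}\;.
\]
For each path, $k\mapsto k'$ is a translation of $K$. Since $\X$ is $\lambda$-reversible and $S_{0,s}^{-1}$ is the signature of the reversed path, \eqref{eq:dual} follows. By Jensen's inequality, $P_s:L^2(H_{t+s})\to L^2(H_t)$ is thus a contraction.

Let $f\in C_c^\infty(H_2)$ have $L^2$ norm $1$, and set $u(g)=P_{2-\tm(g)}f(g)$ for $\tm(g)<2$. Then $\mathcal Lu=0$, $u$ is smooth by hypoellipticity, and $\|u\|_{L^2(H_t)}\le1$ for all $t<2$.

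\emph{Step 1.} We claim that
\begin{equation}\label{eq:fibreLip}
|u(g)|+|\xi u(g)|\le C\qquad\text{if }\tm(g)\le1\;,\ \xi\in\kk\;,\ |\xi|\le1\;.
\end{equation}
After a left translation we may take $g=1$, with $u$ defined at least on $\{\tm<1\}$. Let $O'=\{e^{tU_0+\zeta}:\frac14<t<\frac34,\ \zeta\in\h_0,\ |\zeta|<1\}$ and $O'\Subset O\Subset\{0<\tm<1\}$. Apply Lemma~\ref{lem:fibre} to $u(g_0\,\cdot)$, square, and integrate over $g_0\in H_0$. For each $D$ this gives
\[
\int_{1/4}^{3/4}\|Du\|_{L^2(H_t)}^2\,dt\le C\;.
\]
Let $\bar u(t,x)$ be the supremum of the left side of~\eqref{eq:fibreLip} over $\xi$ and over the coset $e^{tU_0}\iota(x)K$. The Sobolev embedding on $K$, applied on every coset, yields $t\in(\frac14,\frac34)$ with $\|\bar u(t,\cdot)\|_{L^2(G)}\le C$. As $\Gamma_t\le C$, we get $\E^1[\bar u(t,\X_t)^2]\le C$.

For $k\in K$ we have $u(k)=\E^1[u(kS_{0,t})]$. We may differentiate in $k$ under the expectation, because right-invariant derivatives of $u$ along $\kk$ are bounded by those of $f$. Since $\kk$ is an ideal,
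\[
|u(1)|+|\xi u(1)|\le\E^1\big[(1+|\mathrm{Ad}_{S_{0,t}^{-1}}\xi|)\,\bar u(t,\X_t)\big]\le C
\]
by Cauchy--Schwarz and~\ref{F3}. This proves~\eqref{eq:fibreLip}. It follows that
\begin{equation}\label{eq:fibreLip2}
|u(gk)-u(g)|\le C(1\wedge|\log k|)\le C\|k\|\qquad\text{if }\tm(g)\le1\;,\ k\in K\;.
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{eq:uHol}
|u(ge^\xi)-u(g)|\le C|\xi|^\beta\qquad\text{if }g\in H_0\;,\ \xi\in\h_0\;.
\end{equation}
We may take $g=1$ and $0<|\xi|\le1$. If $\xi'$ is the $\g$-component of $\xi$, then $e^\xi=e^{\xi'}k$ with $k\in K$ and $|\log k|\le C|\xi|$. By~\eqref{eq:fibreLip2} we may therefore also take $\xi\in\g$.

Put $v_s(x)=u(e^{sU_0}\iota(x))$, and let $0\le s<s'\le1$. Under $\PP^x$,
\[
e^{sU_0}\iota(x)S_{0,s'-s}=e^{s'U_0}\iota(\X_{s'-s})\,k
\]
for some $k\in K$ with $\|k\|\le C(s'+\|x\|+\|S_{0,s'-s}\|)$. Apply $u$ and take expectations. By~\eqref{eq:fibreLip2} and~\ref{F3},
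\[
v_s=\Gamma_{s'-s}v_{s'}+R_{s,s'}\;,\qquad|R_{s,s'}(x)|\le C(\sqrt{s'}+\|x\|)\;.
\]
Let $s_j=2^{-j}$, and let $l\ge0$ be maximal with $|\xi|\le s_l^{N/2}$. Telescoping gives
\[
v_0=\Gamma_1v_1+\sum_{j=1}^l\Gamma_{s_j}R_{s_j,s_{j-1}}+R_{0,s_l}\;.
\]
By Lemma~\ref{lem:beta} we have $N\beta<1$ and
\[
|v_0(e^\xi)-v_0(1)|\le C|\xi|^\beta\sum_{j=0}^ls_j^{(1-N\beta)/2}+C|\xi|^{1/N}\le C|\xi|^\beta\;.
\]

\emph{Step 3.} By scaling, translation and conjugation, $P_{1/2}$ and $\hat P_{1/2}$ map the unit ball of $L^2$ of any slice to functions which are bounded by $C$ and H\"older continuous as in~\eqref{eq:uHol}. We may assume $x=1$. The bound on $P_{1/2}f(1)$ shows that $S_{0,1/2}$ has a density $q_{1/2}$ with $\|q_{1/2}\|_{L^2(H_{1/2})}\le C$. By~\eqref{eq:dual}, $S_{0,1}$ has the density $\hat P_{1/2}q_{1/2}$. Finally, if $|\zeta-\zeta'|\le1$, the Baker--Campbell--Hausdorff formula gives $e^{U_0+\zeta'}=e^{U_0+\zeta}e^\xi$ with $|\xi|\le C(1+|\zeta|)^M|\zeta-\zeta'|$.
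\end{proof}

\subsection{Density for RDEs}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $V_0,\dots,V_d\in C_b^\infty(\R^n,\R^n)$ satisfy $\mathrm H(r,\kappa)$ at $y_0$. Let $0<\beta<\beta_*$ and $T>0$. Then, for all $a\in\Xi(\Lambda)$, $x\in G$ and $t\in(0,T]$, the solution $\Y_t$ of~\eqref{eq:RDE} has a density $p_t$, and for all $R\ge0$
\begin{equation}\label{eq:main}
\|p_t\|_{C^\beta(\{y\,:\,|y-y_0|\ge R\})}\le Ct^{-\nu}e^{-R^2/Ct}\;.
\end{equation}
Here $\nu$ depends only on $n,r,N$, and $C$ depends only on $\beta,\Lambda,d,N,n,r,\kappa,T$ and bounds on finitely many derivatives of the $V_i$.
\end{theorem}

\begin{remark}\label{rem:example}
Take $V_0=0$, $V_1=\partial_1$ and $V_2=f(y^1)\partial_2$ on $\R^2$, where $f\in C_b^\infty$ is non-constant, $f\ge1$, and $f=1$ on $(-\infty,0]$. The brackets of length greater than $N$ vanish on a half-plane but not everywhere. This elliptic equation is thus not covered by~\cite{ChO18}, nor by~\cite{Yang20} if $a$ is not smooth.
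\end{remark}

The proof occupies the rest of this section. Increasing $r$, we assume $r\ge N+2$, and we take $M\ge r$. Let $\Phi_{s,t}$ be the flow of~\eqref{eq:RDE} and $J_t=D\Phi_{0,t}(y_0)$. For $\xi\in\h$, define the Euler step
\[
E_\xi(y)=y+\sum_{k=1}^M\ \sum_{i_1,\dots,i_k=0}^d(e^\xi)^{i_1\cdots i_k}\,(V_{i_1}\cdots V_{i_k}\id)(y)\;.
\]
It is a polynomial in $\xi$, and $E_\xi-\id$ has coefficients in $C_b^\infty$. Moreover $E_0=\id$, and the derivative at $\xi=0$ in the direction $U_{[I]}$ is $V_{[I]}$ for $|I|\le M$.

If $\omega=\omega(s,t)\le1$, the standard RDE estimates~\cite[Ch.~10--11]{FV10} give
\begin{gather}
\|\Phi_{s,t}^{\pm1}-\id\|_{C^2}\le C\omega\;,\qquad\|\Phi_{s,t}-E_{\log S_{s,t}}\|_\infty\le C\omega^{M+1}\;,\label{eq:flow}\\
\Big\|\Phi_{s,t}^*V_{[I]}-V_{[I]}-\sum_i\z^i_{s,t}V_{[Ii]}-\sum_{i,j}\z^{ji}_{s,t}V_{[Iij]}\Big\|_\infty\le C\omega^3\;,\label{eq:pullback}
\end{gather}
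where $\Phi^*W=(D\Phi)^{-1}W\circ\Phi$. The last bound is the second order Euler estimate for the flow together with its inverse Jacobian.

We control the flow on longer intervals by the greedy partition of~\cite{CLL13}, which was studied for Markovian rough paths in~\cite{CO17}. For $b\in(0,1]$, let $\tau_0=0$, $\tau_{k+1}=\inf\{t>\tau_k:\omega(\tau_k,t)\ge b\}$, and $\mathcal N_b=\min\{k:\tau_k\ge1\}$.

\begin{lemma}\label{lem:greedy}
We have $\PP[\mathcal N_b>k]\le Ce^{-k^2/C}$, with $C$ depending on $b$. Furthermore, for $t\le T$ and $R>0$,
\begin{equation}\label{eq:tail}
\PP\Big[\sup_{s\le t}|\Y_s-y_0|\ge R\Big]\le Ce^{-R^2/Ct}\;.
\end{equation}
\end{lemma}

\begin{proof}
If $\tau_k<1$, then at least half of the first $k$ gaps are at most $2/k$. By~\ref{F3} and the strong Markov property, each gap is this short with conditional probability at most $Ce^{-k/C}$. Hence $\PP[\mathcal N_b>k]\le2^k(Ce^{-k/C})^{k/2}$ for large $k$.

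Apply this to the driver rescaled from $[0,t]$ to $[0,1]$, with $b$ small in terms of $T$. On each interval of the partition, the original driver has $\omega\le Cb\sqrt t\le1$. By~\eqref{eq:flow}, $\sup_{s\le t}|\Y_s-y_0|\le C\sqrt t\,\mathcal N_b$.
\end{proof}

We now work at time $1$. Until the end of Lemma~\ref{lem:approx}, constants may depend on $M$, but not on $\kappa$ or on the integer
\[
m\ge m_*:=m_0\,\kappa^{-6^{N+1}}\;,
\]
where $m_0$ is a sufficiently large constant. Set
\[
\ell=(\log m)^{3/4}\;,\quad L=e^\ell\;,\quad\eps=m^{-3(n+3)}\;,\quad t_j=j/m\;,\quad s_j=t_j-\eps\;.
\]
Every fixed power of $L$ is $m^{o(1)}$. Consider the event
\[
\Omega_m=\{\mathcal N_1\le\ell\;,\ \|\z\|_{\Hol;[0,1]}\le\ell\}\;.
\]
Then $\PP[\Omega_m^c]\le Ce^{-\ell^2/C}$, which decays faster than any power of $m$. On $\Omega_m$, the first two derivatives of $\Phi_{s,t}^{\pm1}$, $0\le s\le t\le1$, are bounded by $L^C$, by~\eqref{eq:flow} and the chain rule.

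Let $\mathcal A_0$ be the set of words in $\mathcal A$ of length at most $N$ which do not contain $0$. Thus $U_{[I]}\in\kk$ for $I\in\mathcal A\setminus\mathcal A_0$. A pair $(j,I)$, with $1\le j\le m$, $I\in\mathcal A$ and $|I|\le r$, is called \emph{free} if $I\notin\mathcal A_0$ or $j=m$. In the direction $U_{[I]}$ of a free pair, $\log S_{s_j,t_j}$ can be changed without affecting the subsequent motion of $\X$ on $[0,1]$. The next lemma shows that there are enough free pairs, even though $\Y$ may leave the region where H\"ormander's condition holds.

\begin{lemma}\label{lem:span}
On $\Omega_m$, for every unit vector $\theta$ there is a free pair $(j,I)$ with
\[
|\langle\theta,J_{t_j}^{-1}V_{[I]}(\Y_{t_j})\rangle|>m^{-1/3}\;.
\]
\end{lemma}

\begin{proof}
Suppose not, and put $Z_I(t)=\langle\theta,J_t^{-1}V_{[I]}(\Y_t)\rangle$ for $I\in\mathcal A$ with $|I|\le r$. By~\eqref{eq:pullback}, $Z_I$ oscillates by at most $L^Cm^{-2/5}$ on each $[t_{j-1},t_j]$. Hence $\|Z_I\|_\infty\le2m^{-1/3}$ if $I\notin\mathcal A_0$.

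Let $I\in\mathcal A_0$, and suppose that all $Z_{Ii}$ and $Z_{Iij}$ are bounded by $\eta\in[m^{-1/3},1]$. Divide $[t,1]$ into $k=\lceil\ell^3\eta^{-5/6}\rceil$ equal parts, on each of which $\omega\le\ell k^{-2/5}\le1$. Since $(m,I)$ is free, $|Z_I(1)|\le\eta$. Summing~\eqref{eq:pullback} over the parts gives
\[
|Z_I(t)|\le|Z_I(1)|+L^C(k\eta+k^{-1/5})\le L^C\eta^{1/6}\;.
\]
Descending induction on $|I|$, from $N$ to $1$, yields $\|Z_I\|_\infty\le L^Cm^{-2\cdot6^{-N-1}}$ for all $|I|\le r$. On the other hand, $\max_I|Z_I(0)|\ge\kappa\ge m^{-6^{-N-1}}$. This is a contradiction if $m_0$ is large.
\end{proof}

For $\xi=(\xi_1,\dots,\xi_m)$ in the convex set $\mathcal D=\{\xi\in\h^m:\max_j|\xi_j|\le\eps^{1/3}\}$, define
\[
F(\xi)=E_{\xi_m}\circ\Phi_{t_{m-1},s_m}\circ\cdots\circ E_{\xi_2}\circ\Phi_{t_1,s_2}\circ E_{\xi_1}\circ\Phi_{0,s_1}(y_0)\;.
\]
The random map $F$ is measurable with respect to the $\sigma$-algebra $\mathcal G$ generated by $\X$ and the increments of $\z$ within the intervals $[t_{j-1},s_j]$, $1\le j\le m$. Let $\xi_j^*=\log S_{s_j,t_j}$, and write $\partial_{j,I}$ for the derivative in $\xi_j$ along $U_{[I]}$.

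A \emph{frame} is an $n$-tuple $\cc$ of free pairs, and $D_\cc F$ is the square matrix with columns $\partial_{j,I}F$, $(j,I)\in\cc$. There are at most $Cm^n$ frames. We call $\cc$ \emph{good} if the partial derivatives of $F$ of orders one and two are bounded by $m^2$ on $\mathcal D$, and, in operator norm,
\begin{equation}\label{eq:good}
|D_\cc F(0)^{-1}|\le m^{n+1}\;,\qquad\sup_{\xi\in\mathcal D}|D_\cc F(\xi)-D_\cc F(0)|\le\tfrac12m^{-n-1}\;.
\end{equation}
The event that $\cc$ is good belongs to $\mathcal G$.

\begin{lemma}\label{lem:frame}
On $\Omega_m$ there is a good frame, $\xi^*\in\mathcal D$, and $|F(\xi^*)-\Y_1|\le m^{-M}$.
\end{lemma}

\begin{proof}
We have $|\xi_j^*|+\omega(s_j,t_j)\le C\ell\eps^\alpha\le\eps^{1/3}$. Put $\Theta_j=\Phi_{0,t_j}^{-1}\circ E_{\xi_j}\circ\Phi_{0,s_j}$, so that
\[
F(\xi)=\Phi_{0,1}\circ\Theta_m\circ\cdots\circ\Theta_1(y_0)\;.
\]
At $\xi=\xi^*$, \eqref{eq:flow} gives $\|\Theta_j-\id\|_\infty\le L^C\eps^{\alpha(M+1)}$. Hence $|F(\xi^*)-\Y_1|\le mL^C\eps^{\alpha(M+1)}\le m^{-M}$.

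Let $\xi\in\mathcal D$. The map $\Theta_j$ is the conjugate of $E_{\xi_j}\circ\Phi_{s_j,t_j}^{-1}$ by $\Phi_{0,t_j}$, so $\|\Theta_j-\id\|_{C^1}\le L^C\eps^{1/3}$. Every composition of consecutive $\Theta_j$ is therefore within $mL^C\eps^{1/3}=L^Cm^{-n-2}$ of the identity in $C^1$. Also, the first two derivatives of $\Theta_j$ in $(\xi_j,y)$ are bounded by $L^C$. By the chain rule, the partial derivatives of $F$ of orders one and two are bounded by $L^C$ and $mL^C$ respectively, and
\begin{equation}\label{eq:dF}
\partial_{j,I}F(\xi)=J_1J_{t_j}^{-1}V_{[I]}(\Y_{t_j})+O(L^Cm^{-n-2})\;.
\end{equation}
This gives the second bound in~\eqref{eq:good} for every frame.

Let $B$ be the matrix whose columns are the $\partial_{j,I}F(0)$ for all free pairs. By~\eqref{eq:dF} and Lemma~\ref{lem:span}, $|B^\top\theta|\ge m^{-1/2}|\theta|$ for all $\theta$, so $\det(BB^\top)\ge m^{-n}$. By the Cauchy--Binet formula, $|\det D_\cc F(0)|\ge cm^{-n}$ for some frame $\cc$. Cramer's rule now gives $|D_\cc F(0)^{-1}|\le L^Cm^n\le m^{n+1}$.
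\end{proof}

\begin{lemma}\label{lem:approx}
Let $a$ be smooth and $0<\beta<\beta_*$. There is $A\ge1$, depending only on $n$ and $r$, such that for each $m\ge m_*$ there is a function $f_m$ with
\begin{equation}\label{eq:approx}
\|f_m\|_{C^\beta}\le m^A\;,\qquad\Big|\E[\phi(\Y_1)]-\int\phi f_m\Big|\le m^{-M}\|\phi\|_{C^1}\quad\text{for all }\phi\in C_c^\infty(\R^n)\;.
\end{equation}
\end{lemma}

\begin{proof}
Define $\zeta_j\in\h_0$ by $\xi_j^*=\Delta_{\sqrt\eps}(U_0+\zeta_j)$. Let $\chi:\h_0\to[0,1]$ be smooth, equal to $1$ on $\{|\zeta|\le1\}$ and supported in $\{|\zeta|<2\}$, and put $\chi_j=\chi(\zeta_j/L)$. Note that $\xi^*\in\mathcal D$ whenever all $|\zeta_j|<2L$. Order the frames, and let $A_\cc\in\mathcal G$ be the event that $\cc$ is the first good one. Define a measure by
\begin{equation}\label{eq:mum}
\mu_m(\phi)=\sum_\cc\E\Big[\one_{A_\cc}\,\phi(F(\xi^*))\prod_{j=1}^m\chi_j\Big]\;.
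\end{equation}
By scaling and~\ref{F3}, $\PP[\max_j|\zeta_j|>L]\le Cm\exp(-L^{2/M}/C)$, which decays faster than any power of $m$. By Lemma~\ref{lem:frame}, $\mu_m$ thus satisfies the second bound in~\eqref{eq:approx}. It remains to estimate its density.

Given the past up to time $s_j$, the variable $\zeta_j$ has a density $q_j$ which depends only on $\X_{s_j}$ and obeys Proposition~\ref{prop:kernel}. For $j<m$, write $\zeta_j=\zeta_j'+\upsilon_j\in\g\oplus\kk$ and put
\[
W_j=\int_\kk q_j(\zeta_j'+\upsilon)\,d\upsilon\;.
\]
Set also $\upsilon_m=\zeta_m$, $\zeta_m'=0$ and $W_m=1$. For $j<m$, the variables $\zeta_j'$ and $\X_{t_j}$ determine each other given $\X_{s_j}$, and the path after $t_j$ depends on the past only through $\X_{t_j}$. Hence, conditionally on $\mathcal G$, the $\upsilon_j$ are independent with densities $q_j(\zeta_j'+\cdot)/W_j$. Furthermore, for $j<m$, $W_j$ is the density of $\zeta_j'$ given the past up to $s_j$, evaluated at $\zeta_j'$. Successive conditioning therefore gives, for any set $\mathcal J$ of at most $n$ indices,
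\begin{equation}\label{eq:W}
\E\Big[\prod_{j\in\mathcal J}W_j^{-1}\one\{|\zeta_j'|\le2L\}\Big]\le L^C\;.
\end{equation}

Fix $\cc$, and let $\mathcal J$ be the set of indices $j$ which occur in it. On $A_\cc$, condition on $\mathcal G$ and on all $\upsilon_j$ with $j\notin\mathcal J$. The remaining variable $(\upsilon_j)_{j\in\mathcal J}$ ranges over a space of dimension at most $n\dim\h$. This space contains the $n$ directions of $\cc$, because its pairs are free, and these are linearly independent by~\eqref{eq:good}. Use linear coordinates $(w,w')$, where $w\in\R^n$ corresponds to these directions and $w'$ to their orthogonal complement. Up to relabelling $\mathcal J$, the number of such coordinate systems is bounded independently of $m$.

Fix $w'$, and regard $F$ as a function of $w$ on the open convex set where all $|\zeta_j|<2L$. Its derivative is $D_\cc F$ times a constant diagonal matrix with entries in $[\eps^r,1]$. By~\eqref{eq:good},
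\[
|F(w)-F(\tilde w)|\ge\tfrac12m^{-n-1}\eps^r|w-\tilde w|\;.
\]
So $F$ is a diffeomorphism onto an open set. The Lipschitz constant of $F^{-1}$ and the $C^1$ norm of $1/\det D_wF$ are bounded by powers of $m$ depending only on $n$ and $r$. The function $\psi=\prod_{j\in\mathcal J}\chi_jq_j$ has compact support in this set of $w$, and $\|\psi\|_{C^\beta}\le L^C$ by Proposition~\ref{prop:kernel}. The image of $\psi\,dw$ under $F$ has the density $(\psi/|\det D_wF|)\circ F^{-1}$, extended by zero. Its $C^\beta(\R^n)$ norm is therefore at most $L^Cm^{A'}$, with $A'=A'(n,r)$.

Finally, $\psi$ vanishes unless $|w'|\le CL$ and $|\zeta_j'|\le2L$ for all $j\in\mathcal J$. Integrating over $w'$ and using~\eqref{eq:W}, we see that each term of~\eqref{eq:mum} has a density with $C^\beta$ norm at most $L^Cm^{A'}$. Summing over frames proves the lemma with $A=A'+n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
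Suppose first that $a$ is smooth and $t=1$. We use a simple form of the interpolation argument of~\cite{BC17}. Choose $\beta_1\in(\beta,\beta_*)$ and put $\gamma=(\beta_1-\beta)/A$. Since $A$ does not depend on $M$, we may apply Lemma~\ref{lem:approx} with exponent $\beta_1$ and with $M\ge(n+2)/\gamma$.

Let $\mu$ be the law of $\Y_1$, let $\varphi_h$ be a standard mollifier at scale $h\le1$, and put $g_h=\mu*(\varphi_h-\varphi_{2h})$. Applying~\eqref{eq:approx} with $m=\lceil m_*h^{-\gamma}\rceil$ gives
\[
\|g_h\|_\infty+h\|\nabla g_h\|_\infty\le C(m^Ah^{\beta_1}+m^{-M}h^{-n-1})\le Cm_*^Ah^\beta\;.
\]
Since $\mu=\mu*\varphi_2+\sum_{k\ge0}g_{2^{-k}}$ and $0<\beta<1$, the measure $\mu$ has a density with
\[
\|p_1\|_{C^\beta}\le Cm_*^A\le C\kappa^{-6^{N+1}A}\;,
\]
where $C$ does not depend on $\kappa$. This bound extends to all $a\in\Xi(\Lambda)$ by~\ref{F4}, continuity of the It\^o--Lyons map, and the Arzel\`a--Ascoli theorem.

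By~\ref{F2}, $\Y_t$ is the solution at time $1$ of an equation of the same type with vector fields $tV_0,\sqrt tV_1,\dots,\sqrt tV_d$. These satisfy $\mathrm H(r,\kappa(1\wedge t)^r)$ at $y_0$. Hence $\|p_t\|_{C^\beta}\le B:=Ct^{-\nu}$, where we may assume $\nu\ge n/2$ and $B\ge1$.

Let $|y-y_0|\ge\sqrt t$. Then $p_t\ge p_t(y)/2$ on the ball around $y$ of radius $\varrho=(p_t(y)/2B)^{1/\beta}\wedge(\sqrt t/2)$. By~\eqref{eq:tail}, $p_t(y)\varrho^n\le Ce^{-|y-y_0|^2/Ct}$. For either value of $\varrho$ it follows that
\[
p_t(y)\le Ct^{-\nu}e^{-|y-y_0|^2/Ct}\;,
\]
and this clearly holds for $|y-y_0|<\sqrt t$ as well. A weighted geometric mean of this bound and the bound on $\|p_t\|_{C^{\beta_1}}$ gives~\eqref{eq:main}.
\end{proof}

\section{Gaussian bounds}

\subsection{RDEs on manifolds}

Let $\mathcal M$ be a connected $n$-dimensional manifold with a smooth positive measure $\mu$, and let $V_0,\dots,V_d$ be smooth vector fields on $\mathcal M$. We solve~\eqref{eq:RDE} in charts and kill the solution at its explosion time.

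Write $B_\varrho$ for the Euclidean ball of radius $\varrho$ around $0$. A chart which identifies an open subset of $\mathcal M$ with $B_1$ is called \emph{regular} if in it the $V_i$ have bounded derivatives of all orders and satisfy $\mathrm H(r,\kappa)$ at every point. We call $r$, $\kappa$ and these bounds the \emph{constants} of the chart.

In such a chart, multiply the $V_i$ by a fixed function in $C_c^\infty(B_1)$ which equals $1$ on $B_{4/5}$. Let $\tilde p_t(x,y';\cdot)$ be the density, given by Theorem~\ref{thm:main}, of the resulting RDE on $\R^n$ started at $y'\in\bar B_{3/4}$ with $\X_0=x$. Let $\sigma_1$ be the first time at which $\Y$ is in $\bar B_{1/2}$.

\begin{lemma}\label{lem:local}
Let $0<\beta<\beta_*$, $t\le T$ and $y_0\in\mathcal M$. In a regular chart, the law of $\Y_t$ on $B_{1/4}$ has a Lebesgue density $f_t$, and
\[
\big\|f_t-\one\{y_0\in\bar B_{1/2}\}\,\tilde p_t(x,y_0;\cdot)\big\|_{C^\beta(B_{1/4})}\le Ce^{-1/Ct}\,\PP[\sigma_1\le t]\;.
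\]
Here $C$ is independent of $y_0$, and depends on the $V_i$ only through the constants of the chart.
\end{lemma}

\begin{proof}
Let $\sigma_{2k}$ be the first exit time from $B_{3/4}$ after $\sigma_{2k-1}$, and let $\sigma_{2k+1}$ be the next visit to $\bar B_{1/2}$. The process can be in $B_{1/4}$ only during the intervals $[\sigma_{2k-1},\sigma_{2k})$. On the closure of such an interval it agrees with the solution of the truncated equation started at time $\sigma_{2k-1}$. Write
\[
\one\{\sigma_{2k-1}\le t<\sigma_{2k}\}=\one\{\sigma_{2k-1}\le t\}-\one\{\sigma_{2k}\le t\}
\]
and apply the strong Markov property. On $B_{1/4}$ we obtain
\[
f_t=\sum_{k\ge1}(-1)^{k-1}\,\E\big[\one\{\sigma_k<t\}\,\tilde p_{t-\sigma_k}(\X_{\sigma_k},\Y_{\sigma_k};\cdot)\big]\;,
\]
provided the series converges absolutely.

Apart from the case $k=1$, $y_0\in\bar B_{1/2}$, the point $\Y_{\sigma_k}$ is at distance at least $1/4$ from $B_{1/4}$. By~\eqref{eq:main}, the $k$-th term then has $C^\beta(B_{1/4})$ norm at most $Ce^{-1/Ct}\PP[\sigma_k\le t]$. By~\eqref{eq:tail}, the conditional expectation of $e^{-(\sigma_{2k}-\sigma_{2k-1})}$ given the past at $\sigma_{2k-1}$ is at most $1-c$. Hence $\PP[\sigma_{2k+1}\le t]\le e^T(1-c)^k\PP[\sigma_1\le t]$, and the lemma follows by summation.
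\end{proof}

\begin{theorem}\label{thm:manifold}
Suppose that the parabolic H\"ormander condition holds at every point of $\mathcal M$, and let $t>0$ and $0<\beta<\beta_*$. Then $\Y_t$ has a density $p_t(x,y_0;\cdot)$ with respect to $\mu$. It is bounded in $C^\beta_{\mathrm{loc}}(\mathcal M)$, uniformly in $a\in\Xi(\Lambda)$, $x\in G$ and $y_0\in\mathcal M$.
\end{theorem}

\begin{proof}
Every point is the centre of a regular chart. Apply Lemma~\ref{lem:local} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:sharp}
Take $\mathcal M=G$, $V_0=0$, $V_i=U_i$ and $y_0=x$, so that $\Y=\X$. By Definition~\ref{def:beta}, the uniform bound of Theorem~\ref{thm:manifold} fails for every $\beta\in(\beta_*,1]$. We deduced that bound from~\eqref{eq:main} with the same exponent, so Theorem~\ref{thm:main} also fails for these $\beta$.
\end{remark}

The following is the statement asked for in~\cite[Rem.~3.11]{ChO18}. Recall that the orbits of a family of smooth vector fields are immersed submanifolds, to which the fields are tangent.

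\begin{corollary}\label{cor:orbit}
Let $V_0=0$, and let $V_1,\dots,V_d$ be smooth vector fields on $\R^n$ for which~\eqref{eq:RDE} does not explode. If they satisfy H\"ormander's condition on the orbit $\mathcal O$ of $y_0$, then for $t>0$ and $0<\beta<\beta_*$, $\Y_t$ has a locally $\beta$-H\"older density with respect to any smooth positive measure on $\mathcal O$.
\end{corollary}

\begin{proof}
Near any time $s$, the RDE can be solved forwards and backwards from $\Y_s$ within the orbit of $\Y_s$. By uniqueness, that orbit is locally constant in $s$, and $\Y$ is continuous in its manifold topology. Thus $\Y$ is a non-exploding solution on $\mathcal O$, and Theorem~\ref{thm:manifold} applies.
\end{proof}

Applied to the fields $U_i+V_i$ on $G\times\R^n$, the corollary also shows that the density of $(\X_t,\Y_t)$ found in~\cite[Thm.~3.4]{ChO18} is locally H\"older continuous.

\subsection{Two-sided bounds}

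Suppose from now on that $V_0=0$ and that H\"ormander's condition holds on $\mathcal M$. Let $\rho$ be the control distance of $V_1,\dots,V_d$, and let $\mathcal B(y,\delta)$ denote its balls.

\begin{theorem}\label{thm:Gaussian}
For every compact $\mathcal K\subset\mathcal M$ there are $C,t_0>0$ such that
\[
\frac{C^{-1}}{\mu(\mathcal B(y,\sqrt t))}\exp\Big(-\frac{C\rho(y_0,y)^2}{t}\Big)\le p_t(x,y_0;y)\le\frac{C}{\mu(\mathcal B(y,\sqrt t))}\exp\Big(-\frac{\rho(y_0,y)^2}{Ct}\Big)
\]
for all $a\in\Xi(\Lambda)$, $x\in G$, $y_0,y\in\mathcal K$ and $t\in(0,t_0]$.
\end{theorem}

We first prove a crude lower bound, which rescaling will make sharp.

\begin{lemma}\label{lem:lower}
In the setting of Theorem~\ref{thm:main} with $V_0=0$, put $\nu'=\frac r2\dim G^r(\R^d)$. There is $c>0$, depending only on the quantities listed there, such that $p_s(y)\ge cs^{\nu'}$ whenever $s\le c$ and $|y-y_0|\le cs^{r/2}$.
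\end{lemma}

\begin{proof}
Choose $\gamma>r/2$ with $\gamma\beta>\nu+\nu'$, and then $M\ge r\vee N\vee2$ with $\alpha(M+1)>\gamma$. As $V_0=0$, we may discard the time coordinate and let $\xi$ be the logarithm of the level-$M$ signature of $\X$ over $[0,s]$.

By $\mathrm H(r,\kappa)$, there are $n$ words of length at most $r$ for which the vectors $V_{[I]}(y_0)$ have determinant at least $c$ in modulus. Complete the corresponding $U_{[I]}$ to a basis of brackets, and write the coordinates $(\xi_I)$ of $\xi$ as $(w,w')$, where $w\in\R^n$ belongs to the chosen words. By~\ref{F2} and~\ref{F1} on $G^M(\R^d)$, the density of $\xi$ is at least $c\prod_Is^{-|I|/2}$ on the box $\{|\xi_I|\le s^{|I|/2}\text{ for all }I\}$.

Fix $w'$ with $|w'_I|\le c_1s^{(r\vee|I|)/2}$ for all $I$. On $\{|w|\le s^{r/2}\}$, the derivative of $w\mapsto E_\xi(y_0)$ differs from the matrix of chosen vectors by $O(s^{r/2})$. Its value at $w=0$ is within $Cc_1s^{r/2}$ of $y_0$. For small $c_1$ and $s$, the inverse function theorem shows that its image contains the ball of radius $2cs^{r/2}$ around $y_0$. Now integrate over $w'$, noting that the powers of $s$ from words with $|I|>r$ cancel. On that ball, the law of $E_\xi(y_0)$ thus dominates $cs^{\nu'}$ times Lebesgue measure.

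Put $h=s^\gamma$. By~\eqref{eq:flow} and~\ref{F3}, for small $s$,
\[
\PP[|\Y_s-E_\xi(y_0)|>h]\le\PP[\|\z\|_{\Hol;[0,s]}>1]\le C\exp(-s^{-1/5}/C)\;.
\]
Hence $\PP[|\Y_s-y|\le2h]\ge cs^{\nu'}h^n$. By~\eqref{eq:main}, $p_s(y)\ge cs^{\nu'}-Cs^{-\nu}h^\beta$, and the last term is $o(s^{\nu'})$.
\end{proof}

We use the scaling theorem of Nagel--Stein--Wainger~\cite{NSW85}, in the form presented in~\cite[Sec.~7.1]{SS18}. For every compact $\mathcal K'\subset\mathcal M$ there are $\delta_0,C>0$ such that the following hold for all $z\in\mathcal K'$ and $\delta\le\delta_0$.
\begin{enumerate}[label=(\alph*)]
\item\label{NSWa} $\mu(\mathcal B(z,2\delta))\le C\mu(\mathcal B(z,\delta))<\infty$.
\item\label{NSWb} There is a chart $\Psi_{z,\delta}:B_1\to\mathcal B(z,C\delta)$ with $\Psi_{z,\delta}(0)=z$ which is regular for $\delta V_1,\dots,\delta V_d$, with constants independent of $z$ and $\delta$.
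\item\label{NSWc} In this chart, the Lebesgue density of $\mu$ lies between $C^{-1}\mu(\mathcal B(z,\delta))$ and $C\mu(\mathcal B(z,\delta))$.
\end{enumerate}
Since the fields $\delta V_i$ are bounded in the chart, we also have $\mathcal B(z,c\varrho\delta)\subset\Psi_{z,\delta}(B_\varrho)$ for $\varrho<1$.

\begin{proof}[Proof of Theorem~\ref{thm:Gaussian}]
Choose $\rho_0>0$ and a compact set $\mathcal K'$ which contains the $\rho_0$-neighbourhood of $\mathcal K$. Add to $\mathcal K'$ finitely many horizontal curves joining the points of a $\rho_0/4$-net of $\mathcal K$. Then any $y_0,y\in\mathcal K$ are joined within $\mathcal K'$ by a horizontal curve of length at most $C\rho(y_0,y)$. Put $t_0=\delta_0^2$. By~\ref{F2}, the process $\Y_{\delta^2\cdot}$ solves an RDE along the fields $\delta V_i$ with a driver of the same class. Lemmas~\ref{lem:local} and~\ref{lem:lower} therefore apply in the charts $\Psi_{z,\delta}$ with uniform constants.

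\emph{Upper bound.} Let $\delta=\sqrt t$. Apply Lemma~\ref{lem:local} and Theorem~\ref{thm:main} at time $1$ in the chart $\Psi_{y,\delta}$. By~\ref{NSWc},
\[
p_t(x,y_0;y)\le\frac{C}{\mu(\mathcal B(y,\delta))}\,\PP\big[\Y\text{ visits }\mathcal B(y,C\delta)\text{ by time }t\big]\;.
\]
Consider the greedy partition of the rescaled driver, with $b$ a small constant. If $\Y$ begins one of its intervals at $z\in\mathcal K'$, then by~\eqref{eq:flow} and~\ref{NSWb} it stays in $\Psi_{z,\delta}(B_{1/2})\subset\mathcal B(z,C\delta)$ throughout that interval. A visit to $\mathcal B(y,C\delta)$ thus requires
\[
C\delta(\mathcal N_b+1)\ge\rho(y_0,y)\wedge\rho_0\ge c\rho(y_0,y)\;,
\]
where we used that $\rho$ is bounded on $\mathcal K\times\mathcal K$. Lemma~\ref{lem:greedy} gives the upper bound.

\emph{Lower bound.} Fix $s>0$ so small that the error $Ce^{-1/Cs}$ in Lemma~\ref{lem:local} is at most half the lower bound $cs^{\nu'}$ of Lemma~\ref{lem:lower}. We obtain $c_1>0$ such that, for all $z\in\mathcal K'$, $\delta\le\delta_0$ and $x'\in G$,
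\begin{equation}\label{eq:near}
p_{s\delta^2}(x',y';y'')\ge\frac{c}{\mu(\mathcal B(z,\delta))}\qquad\text{for all }y',y''\in\mathcal B(z,2c_1\delta)\;.
\end{equation}
Let $k=\lceil C_1(1+\rho(y_0,y)^2/t)\rceil$ and $\delta^2=t/(ks)$. If $C_1$ is large, then $\delta\le\sqrt t$, and there are points $y_0=z_0,z_1,\dots,z_k=y$ in $\mathcal K'$ with $\rho(z_{j-1},z_j)\le c_1\delta$. By~\eqref{eq:near} and~\ref{NSWa}, the process moves from any point of $\mathcal B(z_{j-1},c_1\delta)$ into $\mathcal B(z_j,c_1\delta)$ in time $t/k$ with probability at least $c$, whatever the position of $\X$. Use the Markov property of $(\X,\Y)$, with~\eqref{eq:near} for the last step. Since $p_t(x,y_0;\cdot)$ is continuous, we get
\[
p_t(x,y_0;y)\ge\frac{c^k}{\mu(\mathcal B(y,\delta))}\ge\frac{c^k}{\mu(\mathcal B(y,\sqrt t))}\;.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:fibre}}\label{app}

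For $v\in C_c^\infty(H)$, put $\|v\|_+^2=\|v\|_{L^2}^2+\sum_{i=1}^d\|U_iv\|_{L^2}^2$, and let $\|\cdot\|_-$ be the dual norm for the $L^2$ pairing. Since $U_0,\dots,U_d$ generate $\h$, H\"ormander's inequality~\cite[Eq.~(3.4)]{Hormander67} provides $s\in(0,1)$ and $C$ such that
\begin{equation}\label{eq:Hormander}
\|v\|_{W^{s,2}}\le C(\|v\|_++\|U_0v\|_-)\qquad\text{for all }v\in C_c^\infty(O)\;.
\end{equation}
This inequality does not involve $a$. See~\cite{BL20,DH22} for its use in estimates of De Giorgi--Moser type.

\begin{proof}[Proof of Lemma~\ref{lem:fibre}]
Let $\mathcal Lu=0$ in an open set $O_2\subset O$, and let $\chi\in C_c^\infty(O_2)$. We write $a$ for $a\circ\pi$. Testing the equation against $\chi^2u$ gives
\[
\int\chi^2\sum a^{ij}U_iu\,U_ju=-2\int\chi u\sum a^{ij}U_i\chi\,U_ju-\int u^2\chi\,U_0\chi\;.
\]
Hence the $L^2$ norms of $U_1u,\dots,U_du$ on any compact subset of $O_2$ are at most $C\|u\|_{L^2(O_2)}$. For every test function $\phi$,
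\[
\int\phi\,U_0(\chi u)=\int\phi u\,U_0\chi+\int\sum a^{ij}U_i(\chi\phi)\,U_ju\;,
\]
so that $\|U_0(\chi u)\|_-\le C\|u\|_{L^2(O_2)}$. By~\eqref{eq:Hormander},
\begin{equation}\label{eq:gain}
\|\chi u\|_{W^{s,2}}\le C\|u\|_{L^2(O_2)}\;.
\end{equation}

We now iterate this gain using difference quotients, in the manner of~\cite[Sec.~5.3]{CC95}. Fix $\xi\in\kk$ and put $\nabla_hu(g)=u(e^{h\xi}g)-u(g)$. Since $\pi(e^{h\xi}g)=\pi(g)$, the function $\nabla_hu$ solves the same equation as $u$. Say that $b\in(0,1]$ is \emph{attained} if for all open $O_1\Subset O_2\subset O$ there are $C,h_0>0$ such that
\[
\|\nabla_hu\|_{L^2(O_1)}\le Ch^b\|u\|_{L^2(O_2)}
\]
for all $h\in(0,h_0]$, all smooth $a\in\Xi(\Lambda)$, and all solutions $u$ in $O_2$. By~\eqref{eq:gain}, every $b\le s$ is attained.

Suppose that $b\ne1/2$ is attained. Applying the definition twice, with an intermediate domain, gives $\|\nabla_h^2u\|_{L^2(O_1)}\le Ch^{2b}\|u\|_{L^2(O_2)}$ for $h$ below some $h_0$. Iterating the identity $2\nabla_h=\nabla_{2h}-\nabla_h^2$, we obtain
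\[
h^{-1}\|\nabla_hu\|_{L^2(O_1)}\le C\Big(1+\sum_{j\ge0\,:\,2^jh\le h_0}(2^jh)^{2b-1}\Big)\|u\|_{L^2(O_2)}\;.
\]
Thus $(2b)\wedge1$ is attained. Starting from an irrational $b\le s$, we conclude that $1$ is attained.

Letting $h\to0$ gives $\|\tilde\xi u\|_{L^2(O_1)}\le C\|u\|_{L^2(O_2)}$, where $\tilde\xi$ is the right-invariant field of $\xi$. As $\tilde\xi u$ is again a solution, the same bound holds for any product of such fields. Finally, $\xi u(g)=\widetilde{\mathrm{Ad}_g\xi}\,u(g)$ and $\kk$ is an ideal. Hence $D$ is a finite combination of these products with smooth coefficients, and the lemma follows.
\end{proof}

\end{document}
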